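\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathsf{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\on}{\operatorname}
\newcommand{\inv}{^{-1}}
\newcommand{\git}{/\!\!/}
\newcommand{\hk}{/\!\!/\!\!/}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Failure of hyperk\"ahler Kirwan surjectivity]{Hyperk\"ahler Kirwan Surjectivity Always Fails for $T^*(SL_n\times V)$}
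\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McGerty and Nevins found that the hyperk\"ahler Kirwan map for the action of $U(n)$ on $T^*(SL_n\times\C^n)$, $n\geq 2$, is not surjective. We prove that this remains true when $U(n)$ is replaced by any compact connected group mapping onto $PU(n)$ and $\C^n$ by any representation, provided only that the level set is nonempty and has finite stabilizers. For an arbitrary quiver in which some loops take values in general or special linear groups, we determine the image of the Kirwan map and give a formula for the Betti numbers and weights of its cokernel. We also show that every nonabelian compact connected group has free actions, with contractible orbit space, whose hyperk\"ahler quotients are homotopy equivalent to spheres of any prescribed dimension.
\end{abstract}

\maketitle

\section{Introduction}
Let a compact Lie group $K$ act on a complete hyperk\"ahler manifold $\M$, preserving the hyperk\"ahler structure, with moment map $(\mu_{\C},\mu_{\R})$. Fix a central $\xi\in\mathfrak{k}^*$ such that $K$ has finite stabilizers on the level set $\mu_{\C}\inv(0)\cap\mu_{\R}\inv(\xi)$. The quotient $\M\hk K$ of this level set is an orbifold, and restriction defines the {\em hyperk\"ahler Kirwan map}
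\begin{equation}\label{kirwan}
\kappa: H^*_K(\M,\Q)\longrightarrow H^*(\M\hk K,\Q).
\end{equation}
This map is onto for toric hyperk\"ahler manifolds \cite{Konno} and for Nakajima quiver varieties \cite{MN1}; see \cite{DH,SV} for recent extensions to BPS cohomology. It is not onto for Higgs bundles of fixed determinant \cite{Hitchin,CNS}, and an algebraic analogue fails for a quiver with symmetrizer \cite{VV}.

McGerty and Nevins \cite[Theorem 1.2]{MN2} gave one finite-dimensional counterexample for each $n\geq2$, namely $U(n)$ acting on $T^*(SL_n\times\C^n)$. They embed the quotient in a Hilbert scheme of points, and use the torus-fixed subschemes to find the regular representation of the center of $SL_n$ in the {\em pure part} $\bigoplus_k W_kH^k$ of its cohomology.

\vspace{.3em}

Our first result shows that neither the group nor the representation matters. Let $S=\prod_j SL_{n_j}$, with center $\Gamma$. Let $G$ be a connected reductive group with a surjection $G\to S/\Gamma$, through which it acts on $S$ by conjugation, and let $K\subset G$ be a maximal compact subgroup. For a representation $V$ of $G$, give $\M=T^*(S\times V)$ the product of Kronheimer's metric \cite{Kronheimer} and a flat metric, both $K$-invariant. Take $\xi=-i\,d\chi$ for a character $\chi$ of $G$. The group $\Gamma$ acts on $\M$ by translation of $S$.

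\begin{thm}\label{main thm}
For any $G$, $V$ and $\chi$ such that the level set in $T^*(S\times V)$ is nonempty and has finite stabilizers, the pure part of $H^*(\M\hk K,\Q)$ contains the regular representation of $\Gamma$. The image of $\kappa$ is fixed by $\Gamma$. Hence the cokernel of $\kappa$ on pure parts has dimension at least $|\Gamma|-1$, and $\kappa$ is never surjective if $S\neq 1$.
\end{thm}

The bound is attained (Example \ref{example}). The theorem of McGerty and Nevins is the case $G=GL_n$, $V=\C^n$.

\vspace{.3em}

Second, we compute exactly what is missed, for all quivers. Let $Q$ be a finite quiver with arrows $a:s(a)\to t(a)$, and let $\Lambda_1\subset\Lambda$ be sets of loops of $Q$. Fix a dimension vector $\alpha$ with positive entries. Let $Y$ be the variety of representations $(y_a)$ of dimension $\alpha$ with $y_a$ invertible for $a\in\Lambda$ and $\det y_a=1$ for $a\in\Lambda_1$. It is the product of a reductive group and a vector space. Put
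\[
\M=T^*Y,\qquad G=\Big(\prod_i GL_{\alpha_i}\Big)/\Gm,\qquad \Gamma=\prod_{a\in\Lambda_1}Z(SL_{\alpha_{s(a)}}).
\]
Take $\chi=\prod_i\det^{\theta_i}$ with $\theta$ {\em generic}: $\theta\cdot\alpha=0$, and $\theta\cdot d\neq0$ for all dimension vectors $d\leq\alpha$ other than $0$ and $\alpha$. Framed quivers are the case in which one vertex has dimension $1$.

Write $\langle d,d\rangle=\sum_i d_i^2-\sum_a d_{s(a)}d_{t(a)}$, and let $g_i$ be the number of loops of $\Lambda$ at the vertex $i$. For a character $\psi=(\psi_a)$ of $\Gamma$, let $m_i$ be the least common multiple of the orders of the $\psi_a$ with $s(a)=i$ (so $m_i=1$ if there are none). Define
\begin{equation}\label{F}
F_\psi=\sum_{(d_1,d_2,\dots)}\ \prod_{k\geq1}\Big(q^{\langle b_k,b_k\rangle}z^{kd_k}\prod_i\prod_{r=1}^{d_{k,i}}\frac{(1+uq^r)^{g_i}}{1-q^r}\Big),\qquad b_k=\sum_{j\geq k}d_j.
\end{equation}
The sum is over sequences of dimension vectors $d_k=(d_{k,i})_i$, almost all zero, with $d_{k,i}=0$ unless $m_i$ divides $k$. For a graded mixed Hodge structure $H$ with even weights, put $[H]=\sum_{j,l}\dim(\on{Gr}^W_{2j}H^{2j-l})\,q^ju^l$.

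\begin{thm}\label{quiver thm}
Let $X=\M\hk K$ be the quotient attached to $(Q,\Lambda,\Lambda_1,\alpha,\theta)$.
\begin{enumerate}
\item The image of $\kappa$ is exactly $H^*(X,\Q)^\Gamma$.
\item The weights of $H^*(X)$ are even, and the $\psi$-isotypic part is given by
\[
\big[H^*(X,\C)_\psi\big]=\frac{(1-q)\,q^{-\langle\alpha,\alpha\rangle}}{(1+uq)^{|\Lambda_1|}}\cdot\big(\text{coefficient of $z^\alpha$ in }\log F_\psi\big).
\]
\item If $X\neq\emptyset$, every character of $\Gamma$ occurs in the pure part of $H^*(X,\C)$. In that case $\kappa$ is surjective if and only if $\Gamma$ is trivial.
\end{enumerate}
\end{thm}

For $\Lambda=\emptyset$, part (1) is the rational form of the theorem of \cite{MN1}, and part (2) is Hua's formula \cite{Hua} combined with \cite{CBVdB}. For $\Lambda\neq\emptyset$, part (1) covers the whole cohomology, including the classes that are not pure. It is the finite-dimensional counterpart of a result for rank two Higgs bundles \cite{DWWW}.

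\vspace{.3em}

Third, surjectivity can fail for every nonabelian group and in every degree, even when the source of \eqref{kirwan} is as small as possible.

\begin{thm}\label{sphere thm}
Let $K$ be a nonabelian compact connected Lie group and let $d\geq0$. There is a complete hyperk\"ahler $K$-manifold $\M$ with moment map, equivariantly biholomorphic to the product of $K_{\C}$ (with left translation) and a vector space (with trivial action), such that $\M\hk K$ is homotopy equivalent to the sphere $S^d$ for every central $\xi$. Thus $H^*_K(\M,\Q)=\Q$, and $\kappa$ is not surjective in degree $d$.
\end{thm}

Theorem \ref{sphere thm} is a short application of Bielawski's hyperk\"ahler slices \cite{Bielawski1,Bielawski2} and is independent of the rest of the paper. Theorems \ref{main thm} and \ref{quiver thm} rest on a surjection onto $H^*(\M\hk K)$ from the homology of a variety of nilpotent stabilizers (Proposition \ref{surjection}). This is built from dimensional reduction \cite{KoSo,Davison} and the Atiyah--Bott--Kirwan argument \cite{AB,Kirwan}; a related statement for sheaves on surfaces is in \cite[Section 3.3]{DHKSV}. Our use of Jordan strata and flags follows Sala and Schiffmann \cite{SS}. The count in Section \ref{primitive section} is modelled on \cite{CBVdB,Hausel}, and the proof of Lemma \ref{indec} on Langton's semistable reduction \cite{Langton}.

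We do not determine the image of $\kappa$ in Theorem \ref{main thm} outside the quiver case, and we do not treat groups $S$ of other Dynkin types. Nor do we decide whether a torus acting on some complete $\M$ can give a counterexample. Proposition \ref{surjection} rules this out for the cotangent bundles considered here.

\begin{convention}
Varieties are complex. Cohomology has complex coefficients unless others are shown. The part of a $\Gamma$-module $H$ on which $\Gamma$ acts by $\psi$ is $H_\psi$. Stabilizers are written $G_y$ and $\fg_y$.
\end{convention}

\section{The Quotient and Its Cohomology}\label{general section}
\subsection{Algebraic Form of the Quotient}
Let a connected reductive group $G$ act on a smooth affine variety $Y$. Put $\M=T^*Y$, with moment map $\mu=\mu_{\C}$. Stability and semistability refer to a fixed character $\chi$.

\begin{assumption}\label{finite}
The stabilizers of $G$ on $\mu\inv(0)^{\sst}$ are finite.
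\end{assumption}

Then $\mu\inv(0)^{\sst}$ lies in the stable locus $\M^{\mathrm s}$, on which $\mu$ is a submersion. Put $X=\mu\inv(0)^{\sst}/G$.

Suppose that $Y=\mathbb{G}\times V$, where $\mathbb G$ is a reductive group on which $G\subset\mathbb{G}^2$ acts by left and right translation, and $V$ is a representation. By \cite[Theorem 2.6]{MN2}, the level set for $\xi=-i\,d\chi$ lies in $\mu\inv(0)^{\sst}$, and its quotient stack by $K$ is homeomorphic to the quotient stack of $\mu\inv(0)^{\sst}$ by $G$. The same holds for any homomorphism $G\to\mathbb{G}^2$: apply the theorem to $G\times G$ acting on $\mathbb{G}\times G\times V$, where the second copy of $G$ acts only by right translation on the middle factor. After a finite cover of $G$, this includes the actions in Theorems \ref{main thm} and \ref{quiver thm}.

In those theorems, therefore, $\M\hk K=X$ and $\kappa$ is the restriction map $H^*_G(\M)\to H^*_G(\mu\inv(0)^{\sst})=H^*(X)$. Assumption \ref{finite} holds by hypothesis in the first theorem and by genericity of $\theta$ in the second \cite{King}.

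\subsection{Dimensional Reduction}
Let $U=\M\times\fg$, with points $(y,\eta,x)$ where $\eta\in T^*_yY$. Define
\[
f(y,\eta,x)=\langle\mu(y,\eta),x\rangle=\langle\eta,x\cdot y\rangle .
\]
This function has weight one both for the scaling of $\eta$ and for the scaling of $x$. For any space $Z$ on which $f$ is defined, write $Z_1=Z\cap f\inv(1)$.

Fix a rank one local system $\cL$ with finite monodromy, pulled back from $Y\git G$. All coefficients in this section are in $\cL$. For a locally closed $Z\subset U$ preserved by $G$ and by the scaling of $\eta$, let
\[
h^*(Z)=H^*_{G,Z}(U,U_1)
\]
be the relative equivariant cohomology with supports in $Z$. It has a weight filtration, because $\cL$ is a summand of the direct image of the constant sheaf from a finite cover. We use three standard properties.
\begin{enumerate}
\item[(H1)] For $Z'\subset Z$ closed, there is a long exact sequence with terms $h(Z')\to h(Z)\to h(Z\smallsetminus Z')$.
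\item[(H2)] If $Z$ is smooth of codimension $c$, then $h^k(Z)=H_G^{k-2c}(Z,Z_1)(-c)$, and similarly with supports in a closed subset of $Z$. Indeed $Z$ is transverse to $U_1$ by homogeneity.
\item[(H3)] If $f|_Z=0$, then $h^k(Z)$ is the equivariant Borel--Moore homology of $Z$ in degree $2\dim U-k$.
\end{enumerate}

\begin{lemma}\label{dim red}
Let $E\to B$ be a $G$-equivariant vector bundle of rank $r$ on a smooth variety. Let $f:E\to\C$ be given by an invariant section $s$ of $E^*$, with zero locus $B_0$. With coefficients pulled back from $B$:
\begin{enumerate}
\item The map $H^*_{G,E|_{B_0}}(E)\to H^*_G(E,E_1)$ is an isomorphism.
\item Suppose $s$ is transverse to zero, so that both groups equal $H_G^{*-2r}(B_0)(-r)$. Then the Gysin map $H_G^{*-2r}(B)\to H^*_G(E,E_1)$ of the zero section is, up to sign, restriction to $B_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over $B\smallsetminus B_0$ both $E$ and $E_1$ are bundles of affine spaces, which gives (1). Both maps in (2) multiply a class on $B$ by the image of $1$, so it suffices to compare the images of $1$ in $H^0(B_0,\mathbb{Z})$. This is a local question, and it reduces to $f=\sum s_jx_j$ on $\C^{2r}$. There the classes of $\{s=0\}$ and $\{x=0\}$ each generate $H^{2r}(\C^{2r},f\inv(1);\mathbb{Z})\cong\mathbb{Z}$, by (1) and symmetry.
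\end{proof}

Let $I=\{(y,x)\in Y\times\fg: x\in\fg_y\}$. For a locally closed $G$-stable $C\subset Y\times\fg$, let $U_C$ be its preimage in $U$. Cut $C\smallsetminus I$ into smooth pieces and apply (H2) and Lemma \ref{dim red}(1). This gives $h(U_{C\smallsetminus I})=0$, so
\begin{equation}\label{to I}
h(U_C)\cong h(U_{C\cap I})\cong H^{BM,G}(C\cap I),
\end{equation}
with the parity of degrees preserved. In particular, let $\cO=G\cdot e\subset\fg$ and suppose that $Y^e=\{y:e\in\fg_y\}$ is smooth and equidimensional. Then
\begin{equation}\label{orbit}
h^k(\M\times\cO)\cong H^{k-2c}_{G_e}(Y^e)(-c),\qquad c=\dim G_e+\dim Y-\dim Y^e.
\end{equation}

\subsection{A Surjection onto the Cohomology of the Quotient}
Let $N\subset U$ be the locus where $x$ is nilpotent, and put $N^{\sst}=N\cap U^{\sst}$.

\begin{prop}\label{surjection}
\mbox{}
\begin{enumerate}
\item The restriction $h(N)\to h(N^{\sst})$ is surjective.
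\item Under Assumption \ref{finite}, $h^{k+2\dim G}(N^{\sst})\cong H^k(X)(-\dim G)$.
\item Let $\sigma:h(N)\to H^*(X)$ be the resulting surjection. Its composite with $H^*_G(\M)\cong h(\M\times0)\to h(N)$ is $\pm\kappa$. It sends classes supported over a closed subset of $Y\git G$ to classes supported over the same subset.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We use the Kirwan--Ness stratification \cite{Kirwan,Hoskins}. It builds $U$ from $U^{\sst}$ by adding smooth strata one at a time, each closed in the open set obtained so far. Each stratum has the form $\Sigma=G\times_P\Sigma^+$. Here $P$ is the parabolic of a cocharacter $\nu$, with Levi subgroup $L$, and the limit under $\nu$ makes $\Sigma^+$ a bundle of affine spaces over an open subset $\Sigma^0$ of $U^\nu$. The weights of $\nu$ on the normal bundle of $\Sigma$ along $\Sigma^0$ are nonzero.

The function $f$, the subset $N$ and the local system $\cL$ are all pulled back from $U\git G$, so they are compatible with the limit map. With $c=\on{codim}\Sigma$, (H2) gives
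\begin{equation}\label{stratum}
h^k(\Sigma\cap N)\cong H^{k-2c}_{L,\Sigma^0\cap N}(\Sigma^0,\Sigma^0_1)(-c).
\end{equation}
Since $\nu$ is central in $L$ and fixes $\Sigma^0$, this module has the form $H'[t]$, where $t$ generates $H^*(B\Gm)$. Pushing forward from $\Sigma$ and restricting back is multiplication by the Euler class of the normal bundle. That class is a polynomial in $t$ with invertible leading coefficient, so the pushforward is injective. The sequences (H1) for the strata therefore break into short exact sequences, and (1) follows.

(2) A point $(m,x)\in\M\times\fg$ is critical for $f$ exactly when $\mu(m)=0$ and $x\in\fg_m$. Suppose in addition that $m$ is unstable. The parabolic of its optimal destabilizing cocharacter $\nu$ contains $G_m$ \cite{Kempf}, so $\lim_{t\to0}\nu(t)\cdot x$ exists and $(m,x)$ is unstable. By Assumption \ref{finite}, the critical locus in $U^{\sst}$ is thus $\mu\inv(0)^{\sst}\times0$. Consider
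\begin{equation}\label{chain}
h(N^{\sst})\longrightarrow h(U^{\sst})\longrightarrow h(\M^{\mathrm s}\times\fg)\cong H^{*-2\dim G}(X)(-\dim G),
\end{equation}
where the last isomorphism is Lemma \ref{dim red} for $s=\mu$.

The quotient $U^{\sst}\git G$ is projective over $U\git G$, whose coordinate ring is nonnegatively graded for either scaling. Scaling $\eta$ preserves the map to $\fg\git G$. Hence $U^{\sst}\smallsetminus N$, which is the preimage of $(\fg\git G)\smallsetminus0$, is contracting for that scaling in the sense of Section \ref{appendix}. It contains no critical point, so $h(U^{\sst}\smallsetminus N)=0$ by Lemma \ref{contraction}(1). The first arrow of \eqref{chain} is therefore an isomorphism.

For the scaling of $x$, both $U^{\sst}$ and $\M^{\mathrm s}\times\fg$ are contracting, the quotient of the latter being a cone over $\M^{\mathrm s}/G$. The set $\M^{\mathrm s}\times\fg$ consists of stable points, so it is saturated, and it contains the critical locus. The second arrow is an isomorphism by Lemma \ref{contraction}(2).

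(3) The first claim is Lemma \ref{dim red}(2). The second holds because the maps in \eqref{chain} commute with restriction to open subsets of $Y\git G$.
\end{proof}

\section{Proof of Theorem \ref{main thm}}
In this section $\cL$ is trivial and $Y=S\times V$. Passing to a finite cover changes neither $X$ nor $\kappa$, so we assume $G=S\times G'$ with $G'$ connected reductive. We write $x=\bar x+x'$ according to $\fg=\fs\oplus\fg'$, and put $\lambda=d\chi$.

Translation by an element of a connected group is trivial on cohomology. So $\Gamma$ acts trivially on $H^*(S)$. Being finite, it then acts trivially on $H^*_G(\M)$, by the spectral sequence of the Borel construction. Thus $\Gamma$ fixes the image of $\kappa$, and it remains to find the regular representation.

\subsection{Indecomposable Vectors}
Call $v\in V$ {\em indecomposable} if $G'_v$ contains no nontrivial torus.

\begin{lemma}\label{indec}
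Let $e\in\fs$ be nilpotent. If $V$ has an indecomposable vector, then it has an indecomposable vector $v$ with $e\cdot v\in\fg'\cdot v$.
\end{lemma}
\begin{proof}
Let $G'\times\Gm\times\mathbb{G}_a$ act on $V$, the second factor by scalars and the third by $\exp(te)$. This action preserves indecomposability. Choose an indecomposable $v$ whose orbit $O$ has least dimension.

Suppose the stabilizer of $v$ maps onto $\mathbb{G}_a$. Then its Lie algebra contains an element $(x',c,1)$, and hence also the nilpotent part $(x'_n,0,1)$. This gives $e\cdot v=-x'_n\cdot v$, as required.

Otherwise the stabilizer maps trivially to $\mathbb{G}_a$, and the projection to $\mathbb{G}_a$ descends to a $G'$-invariant function $\tau:O\to\C$. We derive a contradiction. Consider arcs $\gamma\in V[[t^{1/r}]]$, for any $r\geq1$, whose generic point lies in $O$ and for which $\tau(\gamma)$ has a pole. The arc $t^j\exp(e/t)v$ is one, for large $j$. Choose such a $\gamma$ so that the $G'$-orbit of $v_0=\gamma(0)$ has greatest dimension. Because of the pole, $v_0\in\overline O\smallsetminus O$. By minimality of $\dim O$, a nontrivial cocharacter $\nu$ of $G'$ fixes $v_0$.

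Let $V'$ be a $\nu$-stable complement to $\fg'\cdot v_0$ in $V$. The action map $G'\times(v_0+V')\to V$ is smooth at $(1,v_0)$, so $\gamma$ lifts to it. After multiplying by an arc in $G'$, we may therefore assume that $\gamma=v_0+\sum_w\gamma_w$, where $\gamma_w$ lies in the weight $w$ part of $V'$ and $\gamma_w(0)=0$.

No point of $O$ is fixed by $\nu$, so $\gamma_w\neq0$ for some $w\neq0$. Inverting $\nu$ if necessary, we may take $w<0$. Put $c=\min_{w<0}\on{ord}(\gamma_w)/|w|>0$. Then $\nu(t^c)\gamma$ is another arc of the allowed kind. Its value at $0$ is $v_1=v_0+v'$, where $v'\in V'$ is nonzero and has only negative weights.

As $s\to\infty$, the points $\nu(s)v_1$ tend to $v_0$ inside $(v_0+V')\smallsetminus\{v_0\}$. By transversality, $v_0$ is an isolated point of $G'v_0\cap(v_0+V')$. So $v_0$ lies in the closure of $G'v_1$ but not in $G'v_1$. Hence $\dim G'v_1>\dim G'v_0$, contrary to the choice of $\gamma$.
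\end{proof}

\subsection{Primitive Characters}\label{primitive section}
We first move to a complex level, as in Nakajima's appendix to \cite{CBVdB}.

\begin{lemma}\label{deform}
The variety $\mu\inv(\lambda)$ is nonempty and smooth, with finite stabilizers, and $H^*(X)\cong H^*_G(\mu\inv(\lambda))$ as $\Gamma$-modules.
\end{lemma}
\begin{proof}
Every point of $\mu\inv(\lambda)$ is semistable. Indeed, if it has a limit under a cocharacter $\nu$, then $\langle\mu,\nu\rangle$ vanishes at that limit, so $\langle\chi,\nu\rangle=0$.

Let $\Omega=\{(m,c)\in\M^{\sst}\times\C:\mu(m)=c\lambda\}$, with $\Gm$ scaling $\eta$ and $c$. Its quotient by $G$ is projective over an affine variety with nonnegatively graded coordinate ring. So every $\Gm$-orbit in the quotient has a limit at which $c=0$. The points of $\Omega$ with infinite stabilizer form a closed $G\times\Gm$-stable set. Its image in the quotient is closed and misses $c=0$, so it is empty.

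Thus $\Omega$ is smooth and $c$ has no critical points. Now apply Lemma \ref{contraction}(1) to the function $c$. Nonemptiness follows by comparing $H^0$.
\end{proof}

Call a character $\psi$ of $\Gamma$ {\em primitive} if it is injective on the center of each factor $SL_{n_j}$. If $\bar x\in\fs$ is regular nilpotent, then $S_{\bar x}$ is the product of $\Gamma$ and a unipotent group of dimension $\on{rk}S$. For every other $\bar x$ and every primitive $\psi$,
\begin{equation}\label{component}
\text{the identity component of $S_{\bar x}$ contains some $\zeta\in\Gamma$ with $\psi(\zeta)\neq1$.}
\end{equation}
Indeed, in some factor $SL_n$ the element $\bar x$ preserves a decomposition $\C^n=\C^a\oplus\C^b$ with $a,b>0$. The group of block scalar matrices of determinant one centralizes $\bar x$ and contains the center of $SL_n$. It has only $\gcd(a,b)<n$ components.

\begin{prop}\label{nonzero}
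If $\psi$ is primitive, then $H^*(X)_\psi\neq0$.
\end{prop}
\begin{proof}
For a $\Gamma$-variety $Z$, put
\[
w_\psi(Z)=\sum_{k,j}(-1)^k\dim\big(\on{Gr}^W_jH^k_c(Z)_\psi\big)\,t^j,
\]
and let $w(Z)$ be the same sum without the subscript $\psi$. These polynomials are additive, so they extend to constructible sets. A bundle of affine spaces of rank $r$ multiplies them by $t^{2r}$. Also $w(Z)\neq0$ when $Z\neq\emptyset$, since its leading coefficient counts the components of top dimension.

For $c=0,1$, let $I_c\subset I$ be the locus $\lambda(x)=c$. Compare $I_0$, $I_1$ and $\mu\inv(\lambda)$ over the part of $Y$ where $\dim\fg_y=r$. Where $\lambda|_{\fg_y}\neq0$, the first two are bundles of affine spaces of rank $r-1$, and the third is empty. Where $\lambda|_{\fg_y}=0$, the second is empty, and the other two have ranks $r$ and $r+\dim Y-\dim G$. Hence
\begin{equation}\label{fourier}
w_\psi(\mu\inv(\lambda))=t^{2(\dim Y-\dim G)}\big(w_\psi(I_0)-w_\psi(I_1)\big).
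\end{equation}

The fiber of $I$ over $x\in\fg$ is $S_{\bar x}\times V^x$. By \eqref{component}, the $\psi$-part of its compactly supported cohomology vanishes unless $\bar x$ is regular nilpotent. By the Leray spectral sequence, only that locus contributes to $w_\psi(I_c)$. It is the product of $\Gamma$ with a bundle of affine spaces of rank $\on{rk}S$ over
\[
J_c=\{(v,x)\in V\times\fg:\ \bar x\text{ is regular nilpotent},\ x\cdot v=0,\ \lambda(x')=c\}.
\]
Thus $w_\psi(I_c)=t^{2\on{rk}S}w(J_c)$.

Project $J_c$ to the pair $(v,\bar x)$. The solutions $x'$ of $x\cdot v=0$, if there are any, form a coset of $\fg'_v$. Where $\lambda|_{\fg'_v}\neq0$, the contributions to $w(J_0)$ and $w(J_1)$ are therefore equal. Now suppose $\lambda|_{\fg'_v}=0$. The semisimple part of a solution $x$ is that of $x'$, and it kills $v$, so it lies in $\fg'_v$. Since $\lambda$ vanishes on nilpotent elements, $\lambda(x')=0$. It follows that
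\[
w(J_0)-w(J_1)=w(J),\qquad J=\{(v,x):\ \bar x\text{ is regular nilpotent},\ x\cdot v=0,\ \lambda|_{\fg'_v}=0\}.
\]

We check that $J\neq\emptyset$. Take $(g,v)\in S\times V$ in the image of $\mu\inv(\lambda)$. A torus in $G'_v$ fixes $(g,v)$, so it acts on the fiber of $\mu\inv(\lambda)$ over $(g,v)$ by affine transformations and has a fixed point there. By Lemma \ref{deform} the torus is trivial. So $v$ is indecomposable. Apply Lemma \ref{indec} with $e$ regular nilpotent. The vector it produces gives a point of $J$, because its stabilizer in $\fg'$ consists of nilpotent elements.

By \eqref{fourier}, $H^*_c(\mu\inv(\lambda))_\psi\neq0$ for every primitive $\psi$. By Poincar\'e duality the same holds for ordinary cohomology. Since $G$ is connected, the $\psi$-classes of lowest degree survive in the spectral sequence of the Borel construction. Lemma \ref{deform} finishes the proof.
\end{proof}

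\subsection{Classes Supported over the Center}
Let $B=S\git S$ be the adjoint quotient and $p:X\to B$ the natural map. Write $i:\Gamma\hookrightarrow B$ for the inclusion of the center. For $\zeta\in\Gamma$, let $A_\zeta\subset H^*(X,\Q)$ be the image of the cohomology with supports in $p\inv(\zeta)$. Put $A=\sum_\zeta A_\zeta$.

\begin{lemma}\label{A nonzero}
We have $A\neq0$.
\end{lemma}
\begin{proof}
Let $I^{\mathrm{nil}}\subset I$ be the locus where $x$ is nilpotent. Let $I'\subset I^{\mathrm{nil}}$ be the closed subset lying over $\Gamma\subset B$, and let $I''\subset I^{\mathrm{nil}}$ be the open subset where $\bar x$ is regular. Then $I''\subset I'$. Consider
\[
H^{BM,G}(I')\longrightarrow H^{BM,G}(I^{\mathrm{nil}})\longrightarrow H^{BM,G}(I'').
\]
Let $\psi$ be primitive. By \eqref{orbit} and \eqref{component}, the nilpotent orbits with $\bar x$ not regular have zero $\psi$-part. So the second arrow is an isomorphism on $\psi$-parts.

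The fiber of $I'$ over a nilpotent $e$ is $\Gamma\times\mathcal U\times V^e$, where $\mathcal U$ is the set of unipotent elements of $S_{\bar e}$. The set $\mathcal U$ is the preimage of the unipotent variety of the reductive quotient of $S_{\bar e}$, which has finitely many conjugacy classes. Thus $I''$ and $I'\smallsetminus I''$ are finite unions of bundles of affine spaces over single $G$-orbits. Classifying spaces of linear algebraic groups have no odd rational cohomology, so neither set has odd equivariant homology. The composite of the two arrows is therefore onto.

It follows that the first arrow is onto on $\psi$-parts. By \eqref{to I} and Proposition \ref{surjection}, $H^*(X)_\psi\subset A\otimes\C$. Now use Proposition \ref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
We use weights and the decomposition theorem \cite{BBD,Saito}. Let $\Gm$ act with weight one on $V\oplus V^*$ and weight two on the fibers of $T^*S$. This contracts $X_0=\mu\inv(0)\git G$ onto $B$. The orbifold $X$ is projective over $X_0$, so the direct image of $\Q_X$ on $X_0$ is pure of weight zero.

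By \eqref{conic}, pushing this complex forward to $B$ is the same as restricting it to $B$. The first operation does not lower weights and the second does not raise them. Hence $\mathcal K=Rp_*\Q_X$ is pure of weight zero, and it is a direct sum of shifts of simple perverse sheaves $\mathcal P$.

If $\mathcal P$ is not supported on $\Gamma$, then $i^!\mathcal P$ has cohomology only in positive degrees. On the other hand $H^k(B,\mathcal P)=0$ for $k>0$, by Artin vanishing on the affine variety $B$. So $H^*(\Gamma,i^!\mathcal P)\to H^*(B,\mathcal P)$ is zero. Consequently $A_\zeta$ is exactly the cohomology of the summands supported at $\zeta$.

In particular $A=\bigoplus_\zeta A_\zeta$, and $A$ injects into $H^*(\Gamma,i^*\mathcal K)$. The latter has weights at most $k$ in degree $k$, so $A$ lies in the pure part of $H^*(X,\Q)$. The group $\Gamma$ permutes the summands $A_\zeta$ simply transitively, so $A\cong\Q[\Gamma]\otimes A_1$. Finally $A_1\neq0$ by Lemma \ref{A nonzero}.
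\end{proof}

\section{Quiver Varieties with Group-Valued Loops}
We now prove Theorem \ref{quiver thm}, in the notation introduced before its statement.

\subsection{Reduction to Invertible Loops}
For a dimension vector $d$, let $R_d$ be the vector space of representations of $Q$ and let $G_d=\prod_iGL_{d_i}$. Let $Y_d\subset R_d$ be the open set where all loops of $\Lambda$ are invertible, with no condition on determinants. Define $\M_d=Y_d\times R_d^*$, $U_d$, $N_d$ and $h$ as in Section \ref{general section}, using the group $G_d$.

Let $\wt X$ be the quotient attached to $(Y_\alpha,G,\chi)$. Replacing $G$ by $G_\alpha$ tensors all the groups $h$ with $H^*(B\Gm)$. It also raises codimensions by one, because $\fg_\alpha=\fg\oplus\C$. So Proposition \ref{surjection} gives
\begin{equation}\label{scalars}
[h(N_\alpha^{\sst})]=\frac{q^{\dim G_\alpha}}{1-q}\,[H^*(\wt X,\cL)].
\end{equation}

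Put $T=(\C^*)^{\Lambda_1}$. Rescaling the loops of $\Lambda_1$ defines a $G$-equivariant covering $Y\times T\to Y_\alpha$ with group $\Gamma$, and hence a covering $X\times T^*T\to\wt X$. Let $\cL_\psi$ be the local system attached to this covering and a character $\psi$. Since $\Gamma$ acts trivially on $H^*(T)$,
\begin{equation}\label{cover}
H^*(\wt X,\cL_\psi)\cong H^*(X)_\psi\otimes H^*(T).
\end{equation}

The system $\cL_\psi$ is the tensor product over $a\in\Lambda_1$ of the pullbacks, along $\det y_a$, of local systems on $\C^*$ of order $\on{ord}\psi_a$. This description defines $\cL_\psi$ on every $Y_d$, multiplicatively in direct sums. From now on $\cL=\cL_\psi$.

\subsection{Jordan Strata}
We first recall the ring $H^*_{G_d}(Y_d,\C)$. Each tautological bundle $\mathcal V_i$ has Chern character components $\on{ch}_r(\mathcal V_i)$ of degree $2r$. For $a\in\Lambda$, the automorphism $y_a$ of $\mathcal V_{s(a)}$ has odd Chern character components $\on{ch}_r(y_a)$ of degree $2r-1$. All these classes are additive in direct sums.

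For $1\leq r\leq d_{s(a)}$, the classes $\on{ch}_r(y_a)$ restrict to the primitive generators of $H^*(GL_{d_{s(a)}})$. By the Leray--Hirsch theorem, the ring is thus freely generated by the classes at the vertices $i$ with $1\leq r\leq d_i$. The generators of $H^*(BGL_n)$ in degree $2r$ and of $H^*(GL_n)$ in degree $2r-1$ have weight $2r$ \cite[Section 9.1]{Deligne}. Hence
\begin{equation}\label{stack series}
[H^*_{G_d}(Y_d,\C)]=\prod_i\prod_{r=1}^{d_i}\frac{(1+uq^r)^{g_i}}{1-q^r}.
\end{equation}

Let $e\in\fg_d$ be nilpotent, with orbit $\cO$ and centralizer $G_e\subset G_d$. Let $d_{k,i}$ be the number of its Jordan blocks of size $k$ at the vertex $i$, and define $b_k$ as in \eqref{F}. Abbreviate $R=R_d$. Since $\on{Hom}_{\C[t]}(\C[t]/t^j,\C[t]/t^k)$ has dimension $\min(j,k)$,
\begin{equation}\label{dims}
\dim R^e=\sum_k\dim R_{b_k},\qquad \dim G_e=\sum_k\dim G_{b_k}.
\end{equation}

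The map $(y_k)\mapsto\bigoplus_k y_k\otimes\on{id}_{\C[t]/t^k}$ embeds $\prod_kG_{d_k}$ as a Levi factor of $G_e$. Arrow by arrow, it also gives an equivariant homotopy equivalence $\prod_kY_{d_k}\to Y_d^e$. The system $\cL$ pulls back to the exterior product of the $\cL^{\otimes k}$. This is trivial exactly when $m_i$ divides $k$ for all $(k,i)$ with $d_{k,i}\neq0$. Otherwise it has no cohomology, because a nontrivial rank one local system on $GL_r$ has none. By \eqref{orbit}, \eqref{stack series} and \eqref{dims},
\begin{equation}\label{strata series}
F_\psi=\sum_d\sum_{\cO}q^{-\dim R_d}\,[h(\M_d\times\cO)]\,z^d,
\end{equation}
where $\cO$ runs over the nilpotent orbits of $\fg_d$.

Now take either the flag $(\ker e^k)_k$ or the flag $(\on{im}e^k)_k$. Let $P\supset G_e$ be its stabilizer, with nilradical $\fn$. In both cases the graded pieces have dimensions $b_k$. An element of $\cO\cap\fn$ has this flag as its flag of kernels, respectively images, by a comparison of dimensions. Also $2\dim\fn=\dim\cO$ by \eqref{dims}. So the proper map $G_d\times_P\fn\to\fg_d$ has image $\overline{\cO}$ and is an isomorphism over $\cO$.

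Let $R^P\subset R$ consist of the representations preserving the flag, and let $R^{\fn}\subset R^P$ consist of those vanishing on its graded pieces. Put $Y^P=Y_d\cap R^P$. Note that $R^e\subset R^P$.

\begin{lemma}\label{flags}
For either flag, the linear map $[e,-]:R^P\to R^{\fn}$ and the restriction $\rho:H^*_P(Y^P,\C)\to H^*_{G_e}(Y_d^e,\C)$ are surjective.
\end{lemma}
\begin{proof}
The kernel of $[e,-]$ is $R^e$, which has dimension $\dim R^P-\dim R^{\fn}$ by \eqref{dims}. This proves the first claim. On $\prod_jY_{d_j}$, the graded piece of dimension $b_k$ is the representation $\bigoplus_{j\geq k}y_j$. The Chern character classes of $y_k$ are therefore differences of those of two consecutive graded pieces, and so they lie in the image of $\rho$.
\end{proof}

\begin{prop}\label{lifting}
\mbox{}
\begin{enumerate}
\item Every class in $h(\M_d\times\cO)$ extends to $h(\M_d\times\overline{\cO})$.
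\item If $d=\alpha$, $\cO\neq0$ and $\psi$ is trivial, the extension can be chosen with support in the unstable locus of $U_\alpha$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We may assume that $\cL$ is trivial on $Z=G_d\times_{G_e}(Y_d^e\times R^*)$, since otherwise $h(\M_d\times\cO)=0$. Let $\widehat Z$ be the closure of $Z$ in $G_d\times_P(Y^P\times R^*\times\fn)$. It is proper over $\M_d\times\overline{\cO}$, its part over $\cO$ is $Z$, and $f$ vanishes on it.

A trivialization of $\cL$ on $Z$ gives a fundamental class with coefficients in $\cL$. It extends to $\widehat Z$, because the boundary has smaller dimension. Cap the extension with $\beta\in H^*_P(Y^P,\C)$ and push forward, using (H3). The result restricts over $\cO$ to $\rho(\beta)$, and $\rho$ is onto.

(2) Consider the smooth variety
\[
Z'=G_d\times_P\big(Y^P\times(R^{\fn})^\perp\times\fn\big).
\]
It is proper over $\M_d\times\overline{\cO}$. The function $f=\langle\eta,[x,y]\rangle$ vanishes on it, since $[x,y]\in R^{\fn}$. So it defines a pushforward $H^*_P(Y^P)\to h(\M_d\times\overline{\cO})$.

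Over $\cO$, this is the $G_e$-equivariant Gysin map of
\[
Y^P\times(R^{\fn})^\perp\subset Y^P\times R^*\subset Y_d\times R^*.
\]
By Lemma \ref{dim red}(1), the relative cohomology of each of the last two spaces is its cohomology with supports in $Y_d^e\times R^*$. So both are identified with $H^*_{G_e}(Y_d^e)$, compatibly with the Gysin map between them. The first inclusion is pulled back from the zero section of $Y^P\times(R^{\fn})^*$. On that bundle $f$ is given by the section $[e,-]$, which is transverse to zero by Lemma \ref{flags}. By Lemma \ref{dim red}(2), the pushforward restricts over $\cO$ to $\pm\rho$. It is therefore onto over $\cO$, {\em for either flag}.

View $(y,\eta,x)$ as a representation of the doubled quiver with one more loop at each vertex. Under the trace pairing, $(R^{\fn})^\perp$ consists of the reversed arrows that preserve the flag. So every point in the image of $Z'$ has a subrepresentation, of dimension $b_1$ if we use kernels and of dimension $\alpha-b_1$ if we use images. Since $e\neq0$, we have $b_1\neq0,\alpha$. Hence
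\[
\theta\cdot b_1=-\theta\cdot(\alpha-b_1)\neq0 .
\]
By King's criterion \cite{King}, for one of the two flags the whole image of $Z'$ is unstable.
\end{proof}

\subsection{The Image of the Kirwan Map}
\begin{proof}[Proof of Theorem \ref{quiver thm}(1)]
Take $\psi$ trivial. Let $C$ be a closed union of nilpotent orbits in $\fg_\alpha$, and let $\cO\neq0$ be an orbit open in $C$. By Proposition \ref{lifting}(2), any class in $h(\M_\alpha\times C)$ is the sum of a class with unstable support and a class from $h(\M_\alpha\times(C\smallsetminus\cO))$.

By induction, $h(N_\alpha)$ is spanned by the image of $h(\M_\alpha\times0)$ and classes that vanish on $N_\alpha^{\sst}$. Proposition \ref{surjection} then shows that the Kirwan map onto $H^*(\wt X)$ is surjective.

By \eqref{cover}, the restriction $H^*(\wt X)\to H^*(X)$ has image $H^*(X)^\Gamma$. It is compatible with the two Kirwan maps, so $\on{im}\kappa\supset H^*(X)^\Gamma$. The reverse inclusion holds because $\Gamma$ acts trivially on $H^*(Y)$, and hence on $H^*_G(\M)$.
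\end{proof}

\subsection{The Cokernel}
\begin{proof}[Proof of Theorem \ref{quiver thm}(2)]
By Proposition \ref{lifting}(1), $h(N_d)$ has a filtration with graded pieces $h(\M_d\times\cO)$. So its weights are even, and by \eqref{strata series},
\[
F_\psi=\sum_dq^{-\dim R_d}[h(N_d)]z^d.
\]

Stratify $U_d$ by Harder--Narasimhan type for the slope $\theta\cdot d/\sum_id_i$, as in \cite{Reineke}. We choose the sign of the slope so that semistability on $U_\alpha$ is $\chi$-semistability. The stratum of type $(d^1,\dots,d^l)$ has the form used in the proof of Proposition \ref{surjection}(1), with $\Sigma^0=\prod_jU_{d^j}^{\sst}$. That proof shows that $h(N_d)\to h(N_d^{\sst})$ is onto and that $[h(N_d)]$ is the sum of the contributions \eqref{stratum}.

The codimension of the stratum is $\dim R_d-\sum_j\dim R_{d^j}$. Indeed, preserving a fixed flag imposes that many conditions on $(y,\eta)$, while the number of conditions on $x$ equals the dimension of the flag variety.

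The group in \eqref{stratum} is $\bigotimes_jh(N_{d^j}^{\sst})$, up to the shift and twist. This is a case of the Thom--Sebastiani theorem \cite{KoSo}, and we check it for two factors; the general case is the same. Push forward $R\Gamma_{N_{d^j}}\cL$ from the stack $U_{d^j}^{\sst}/G_{d^j}$ along $f$. This gives $\Gm$-equivariant complexes $\mathcal F_j$ on $\C$. The claim is that the exterior product
\[
H^*_{\{\on{Re}s_1\leq0\}}(\mathcal F_1)\otimes H^*_{\{\on{Re}s_2\leq0\}}(\mathcal F_2)\longrightarrow H^*_{\{\on{Re}(s_1+s_2)\leq0\}}(\mathcal F_1\boxtimes\mathcal F_2)
\]
is bijective. The cohomology sheaves of $\mathcal F_1$ are constant on $\C^*$, so it is enough to treat the constant sheaf and the skyscraper at $0$. For the first, both sides vanish. For the second, the map is the identity.

This bijection respects mixed Hodge structures. Indeed, it is induced by the exterior product on the cohomology with supports in $N_{d^j}\cap f\inv(0)$, and that cohomology surjects onto $h(N_{d^j}^{\sst})$ by \eqref{to I}.

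Summing over types gives
\[
F_\psi=\prod_{s\in\Q}\Big(1+\sum_{d\text{ of slope }s}q^{-\dim R_d}[h(N_d^{\sst})]z^d\Big).
\]
No nonzero $d\leq\alpha$ other than $\alpha$ has slope zero. So the coefficient of $z^\alpha$ in $\log F_\psi$ is $q^{-\dim R_\alpha}[h(N_\alpha^{\sst})]$. Now combine \eqref{scalars} and \eqref{cover} with $\langle\alpha,\alpha\rangle=\dim G_\alpha-\dim R_\alpha$ and $[H^*(\C^*)]=1+uq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quiver thm}(3)]
The pure part is obtained by setting $u=0$ in (2). The resulting expression depends on $\Lambda$, $\Lambda_1$ and $\psi$ only through the integers $m_i$, and $m_i$ divides $\alpha_i$.

Choose one loop of $\Lambda_1$ at each vertex that has any, and replace both $\Lambda$ and $\Lambda_1$ by the set of chosen loops. Let $X'$ be the new quotient, and let $\psi'$ be a character with orders $m_i$. The pure parts of $H^*(X)_\psi$ and $H^*(X')_{\psi'}$ have the same dimension. Taking $\psi$ trivial shows that $X'\neq\emptyset$. Theorem \ref{main thm} applies to $X'$, so this dimension is positive for every $\psi$. The last assertion follows from (1).
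\end{proof}

\begin{example}\label{example}
Take vertices $0$ and $1$, an arrow $0\to1$, a loop at $1$ lying in $\Lambda_1$, and $\alpha=(1,n)$. Then $\M=T^*(SL_n\times\C^n)$ is the manifold of \cite{MN2}. Let $\psi$ have order $m$. By the $q$-binomial theorem, the coefficient of $z_0$ in $\log F_\psi$ is
\[
\frac{q}{1-q}\prod_{m\mid k}\frac{1+uz_1^k}{1-q\inv z_1^k}.
\]
Set $q=t^2$ and $u=t\inv$, and sum over $\psi\neq1$. The cokernel of $\kappa$ has Poincar\'e polynomial
\[
\sum_{\pi\vdash n}\big(\gcd(\pi)-1\big)\,t^{2(n-\ell(\pi))}(1+t)^{\delta(\pi)-1},
\]
where $\ell(\pi)$ is the number of parts of $\pi$ and $\delta(\pi)$ the number of distinct parts. This has the same shape as the formula of G\"ottsche and Soergel for generalized Kummer varieties \cite{GS}. For $n$ prime the cokernel has dimension $n-1$, so the bound in Theorem \ref{main thm} is attained.
\end{example}

\section{Proof of Theorem \ref{sphere thm}}
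Let $\mathcal S\subset\mathfrak{sl}_2$ be the slice of matrices $\left(\begin{smallmatrix}0&*\\1&0\end{smallmatrix}\right)$. Bielawski \cite{Bielawski1} identifies $D=SL_2\times\mathcal S$ with the moduli space of $\mathfrak{su}(2)$-valued solutions $(T_0,\dots,T_3)$ of Nahm's equations on $(0,1]$ with a pole at $0$. Its $L^2$ metric is hyperk\"ahler and complete \cite[Theorem A.1]{Bielawski2}. Gauge transformations that are trivial at $0$ and arbitrary at $1$ give an action of $SU(2)$ with a hyperk\"ahler moment map. This action is left translation on $SL_2$, and the complex moment map is $(g,s)\mapsto\on{Ad}_gs$, up to a nonzero constant.

Let $SU(2)$ act on $\mathbb{H}^{d+1}=\C^2\otimes\C^{d+1}$ through the first factor. Write a point as $w=(w_1,w_2)$ with $w_j\in\C^{d+1}$. Up to nonzero constants, the complex moment map has off-diagonal entries $w_1\cdot w_1$ and $w_2\cdot w_2$, and diagonal entries $\pm w_1\cdot w_2$.

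Since $K$ is nonabelian, there is a nontrivial homomorphism $SU(2)\to K$. Let $Z$ be its finite kernel and $K'$ its image. Put $\M'=(D\times\mathbb{H}^{d+1})/Z$. The map $(g,s,w)\mapsto(gZ,s,g\inv w)$ gives a $K'_{\C}$-equivariant isomorphism
\[
\M'\cong K'_{\C}\times\mathcal S\times\C^{2d+2}.
\]
The complex moment map of $\M'$ vanishes when that of $g\inv w$ is a fixed nonzero multiple of $s$. After rescaling, the complex symplectic quotient of $\M'$ by $K'_{\C}$ is therefore
\begin{equation}\label{quadric}
\{(w_1,w_2):\ w_1\cdot w_1=1,\ w_1\cdot w_2=0\}.
\end{equation}
This is a vector bundle over a smooth affine quadric of dimension $d$, so it is homotopy equivalent to $S^d$.

Let $K\times K'$ act on $T^*K_{\C}\times\M'$, by left and right translation on the first factor and through $K'$ on the second. Define
\[
\M=(T^*K_{\C}\times\M')\hk K',
\]
the reduction at level zero. The action of $K'$ is free, so $\M$ is a complete hyperk\"ahler $K$-manifold with moment map.

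We compare hyperk\"ahler and complex quotients. On a Nahm moduli space, the length of the vector field generated by prescribed boundary values is the infimum of the $L^2$ norms of the infinitesimal gauge transformations $\phi$ with those values. Each such norm is at least
\[
\|\dot\phi+[T_0,\phi]\|_{L^2}\geq\big|\,|\phi(1)|-|\phi(0)|\,\big|.
\]
Give $\mathfrak k'\subset\mathfrak k$ the induced inner product. The vector field of $(a,a')\in\mathfrak k\oplus\mathfrak k'$ then has length at least $|a'|$ on $\M'$ and at least $|a|-|a'|$ on $T^*K_{\C}$. So its length is bounded below by a fixed positive multiple of $|(a,a')|$.

The square of this length is the second derivative of the Kempf--Ness function along a geodesic in the symmetric space of $K\times K'$. That function is thus uniformly convex, and it has a unique critical point. Hence every complex orbit meets each central level of the real moment map in exactly one compact orbit. The same holds for $K'$ alone. So the hyperk\"ahler quotients by $K'$ and by $K\times K'$ agree with the complex symplectic quotients.

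For $K'$, this gives
\[
\M\cong K_{\C}\times(\mathfrak k'_{\C})^\perp\times\mathcal S\times\C^{2d+2},
\]
with $K$ acting by left translation on the first factor. In particular $\M/K$ is contractible. For $K\times K'$, the complex moment map equation for $K$ forces the cotangent vector in $T^*K_{\C}$ to vanish. So $\M\hk K$ is the variety \eqref{quadric}. \qed

\section{Appendix: Some Sheaf Theory on Cones}\label{appendix}
This section proves the standard statement about contracting actions used in Proposition \ref{surjection} and Lemma \ref{deform}.

By a {\em cone} over a variety $C_0$ we mean the relative spectrum $C$ of a nonnegatively graded sheaf of algebras of finite type with degree zero part $\cO_{C_0}$. Let $r:C\to C_0$ be the projection. Let $\mathcal F$ be a bounded below complex on $C$ whose cohomology sheaves are locally constant on the orbits of $\R_{>0}$. Then
\begin{equation}\label{conic}
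Rr_*\mathcal F\cong\mathcal F|_{C_0}.
\end{equation}
For vector bundles this is \cite[Proposition 3.7.5]{KS}. In general, $C$ embeds locally in $C_0\times\C^n$ with positive weights, and that action of $\R_{>0}$ is topologically conjugate to the standard one.

Let $\Omega$ be a smooth $G\times\Gm$-variety with a good quotient $\overline\Omega$ by $G$, and let $f$ be a $G$-invariant function of weight one. Call $\Omega$ {\em contracting} if there is a proper equivariant map from $\overline\Omega$ to a cone $C$ through which $f$ factors. Write $\Omega_c=f\inv(c)$. Coefficients below are in any $G\times\Gm$-equivariant local system.

\begin{lemma}\label{contraction}
Suppose that $\Omega$ is contracting.
\begin{enumerate}
\item If $f$ has no critical points, then $H^*_G(\Omega)\to H^*_G(\Omega_c)$ is an isomorphism for $c=0,1$.
\item Let $\Omega'\subset\Omega$ be a saturated $\Gm$-stable open subset that is contracting and contains the critical locus of $f$. Then $H^*_G(\Omega,\Omega_1)\to H^*_G(\Omega',\Omega'_1)$ is an isomorphism.
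\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the derived direct image of the coefficient system from the stack $\Omega/G$ to $\overline\Omega$. Put $\Phi=R\Gamma_{\{\on{Re}f\leq0\}}\mathcal A$. The $\Gm$-action identifies $\{\on{Re}f>0\}$ with the product of $\Omega_1$ and a half-plane. So $H^*(\overline\Omega,\Phi)=H^*_G(\Omega,\Omega_1)$.

Apply \eqref{conic} to $C$ and to its subcone $\{f=0\}$, which has the same base, and use proper base change. This shows that the cohomology of $\mathcal A$, and that of $\Phi$, is unchanged by restriction to $\overline\Omega_0=\{f=0\}\subset\overline\Omega$.

Let $\omega\in\Omega_0$ have closed orbit, and suppose $df_\omega\neq0$. Luna's slice theorem \cite{Luna} identifies a saturated analytic neighborhood of $G\omega$ with one of the zero section of $G\times_{G_\omega}E$, where $E$ is the normal space. We may choose the identification so that $f$ is an invariant linear coordinate on $E=\C\oplus E'$. Then $\overline\Omega$ is locally $\C\times E'\git G_\omega$, and $\mathcal A$ is pulled back from the second factor. Hence $\Phi$ has zero stalk at the image of $\omega$. Near that point, $\mathcal A|_{\overline\Omega_0}$ is the direct image from $\Omega_0/G$.

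If there are no critical points, these two facts give the cases $c=1$ and $c=0$ of (1). In general, the first shows that $H^*_G(\Omega,\Omega_1)$ is the cohomology of the restriction of $\Phi$ to the image of the critical locus. The same is true of $\Omega'$, which gives (2).
\end{proof}

\end{document}
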